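\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cd}{\mathcal{D}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\bg}{\mathbf{G}}
\newcommand{\bc}{\mathbf{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RR}{\mathrm{R}}
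\newcommand{\Sym}{\mathrm{S}}
\newcommand{\ZZ}{\mathrm{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{\Large\textbf{The universal line and deformations of the Fano scheme of a cubic}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a cubic of dimension $d\geqslant 5$ with isolated singularities, and $F$ its Fano scheme of lines. We give a short proof of Stark's theorem that $X$ and $F$ have the same first-order deformations. It rests on the projection from the universal line to $X$, and on the cohomology of line bundles on projective space. The proof also shows that the local moduli functors of $X$ and $F$ are isomorphic, without any assumption on the vector fields of $X$.
\end{abstract}

\section{Introduction}

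Let $X$ be a cubic hypersurface with finitely many singular points in the complex projective space $\bp$ of dimension $d+1$. The lines on $X$ form a closed subscheme $F$ of the Grassmannian $\bg$, the Fano scheme of $X$, whose basic theory is due to Altman and Kleiman \cite{AlK}. Passing from a family of cubics to its family of Fano schemes gives a morphism
\[
\eta:\cd_X\rightarrow\cd_F
\]
between the local moduli functors. For a smooth cubic fourfold $\eta$ is not surjective, by the work of Beauville and Donagi \cite{BeD}. For $d\geqslant 5$, Stark \cite{Sta} proved that the differential $d\eta$ is bijective, and that $\eta$ is an isomorphism if $\HH^0(\Theta_X)=0$. He expected the latter condition to be unnecessary \cite[Remark 5.1]{Sta}. We give a simpler proof of his theorem, which confirms this expectation as well.

\begin{theorem*}
Let $X$ be a cubic of dimension $d\geqslant 5$ with finitely many singular points. Then $\eta:\cd_X\rightarrow\cd_F$ is an isomorphism of functors. In particular,
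\[
d\eta:\Ext^1(\Omega^1_X,\co_X)\rightarrow\Ext^1(\Omega^1_F,\co_F)
\]
is an isomorphism.
\end{theorem*}

The proof uses the universal line $L$ and its two projections
\[
F\xleftarrow{\ p\ }L\xrightarrow{\ q\ }X.
\]
Over an affine chart $U$ of $X$, the scheme $L$ is a complete intersection of type $(1,2,3)$ in $U\times\bp^d$. From this we deduce that the two projections identify
\begin{equation}\label{eq:intro}
\HH^0(\cn_{X/\bp})\simeq\HH^0(\cn_{F/\bg})
\quad\text{and}\quad
\HH^j(\Theta_\bp|_X)\simeq\HH^j(\Theta_\bg|_F)\quad(j=0,1).
\end{equation}
The first identification shows that $X\subset\bp$ and $F\subset\bg$ have the same embedded deformations. The second shows that, for $F$ just as for $X$, abstract deformations are embedded deformations up to a linear change of coordinates.

Let us compare this with earlier work. The reduction to the groups on the right-hand sides of (\ref{eq:intro}) goes back to Wehler \cite{Weh} and Borcea \cite{Bor}, who treats cubics of dimension $d\geqslant 6$. The morphism $\eta$ and its comparison with local Hilbert functors are taken from \cite{Sta}. Borcea and Stark compute these groups from the Koszul resolution of $\co_F$ on $\bg$ and the Borel--Bott--Weil theorem. To reach $d=5$, Stark decomposes the terms of the resolution into Schur powers; he then obtains the injectivity of $d\eta$ from a dimension count, using a result of Charles \cite{Cha} on the automorphisms of $F$. We need none of these tools. All of our vanishing statements come from line bundles on projective space, and we do not use hulls or pro-representability.

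The equations for the lines through a point are classical. The point-line flag variety already serves in \cite[\S 5]{AlK} and \cite[\S 3]{Pan} to compute the cohomology of the Koszul terms on $\bg$; the difference here is that we resolve $\co_L$ over $X$ instead. The idea of comparing deformations through the two projections of a correspondence is familiar from Narasimhan and Ramanan \cite{NaR} for moduli of vector bundles, and from \cite{BFR} for Hilbert squares. The lemmas of Section~\ref{sec:aux} are standard, and we include their proofs. The main step is Proposition~\ref{key}.

\section{Auxiliary results}\label{sec:aux}

Throughout, $d\geqslant 5$. Projective spaces parametrise one-dimensional subspaces, and $\ZZ(\sigma)$ is the zero scheme of a section $\sigma$.

\subsection{Cohomology of projective space}

Let $W$ be a vector space of dimension $d+1$, and let $\ct=(W\otimes\co)/\co(-1)$ be the tautological quotient bundle on $\bp(W)$.

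\begin{lemma}\label{proj}
Let $\ce$ be either $\co$ or $\ct$.\\
(i) We have $\HH^0(\co)=\bc$, $\HH^0(\ct)=W$, and $\HH^1(\ce)=0$.\\
(ii) We have $\HH^j(\ce(-m))=0$ for $j\leqslant 3$ and $m\geqslant 1$, and $\HH^4(\ce(-6))=0$.
\end{lemma}

\begin{proof}
The statements for $\co$ are well known. The exact sequence
\[
0\rightarrow\co(-m-1)\rightarrow W\otimes\co(-m)\rightarrow\ct(-m)\rightarrow 0
\]
gives (i) for $\ct$, and shows that $\HH^j(\ct(-m))=0$ for $j\leqslant d-2$ and $m\geqslant 1$. Only $\HH^4(\ct(-6))$ for $d=5$ remains. This is the kernel of $\HH^5(\co(-7))\rightarrow W\otimes\HH^5(\co(-6))$, a map which is Serre dual to the isomorphism $W^\vee\rightarrow\HH^0(\co(1))$.
\end{proof}

\subsection{Fano schemes}

Write $\bp=\bp(V)$ and $\bg=\mathrm{Gr}(2,V)$, where $\dim V=d+2$. Let $\cs\subset V\otimes\co_\bg$ be the tautological subbundle and $\cq$ the quotient, so that $\Theta_\bg=\cs^\vee\otimes\cq$. Likewise $\Theta_\bp(-1)=(V\otimes\co_\bp)/\co_\bp(-1)$. The group $\GL(V)$ acts on $\bp$ and $\bg$. The vector field on $\bg$ induced by $u\in\End(V)$ is the composite
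\[
\cs\rightarrow V\otimes\co\xrightarrow{u}V\otimes\co\rightarrow\cq,
\]
and similarly on $\bp$.

A cubic form $g\in\Sym^3V^\vee$ restricts to a section $\sigma_g$ of $\Sym^3\cs^\vee$, and $\ZZ(\sigma_g)$ is the Hilbert scheme of lines on $\ZZ(g)$. The same holds for forms with coefficients in a $\bc$-algebra \cite{AlK}. From now on $X=\ZZ(f)$ is a cubic with finitely many singular points, and $F=\ZZ(\sigma_f)$. The next lemma is due to Altman and Kleiman \cite[\S 1]{AlK}.

\begin{lemma}\label{dim}
The section $\sigma_f$ is regular, and $F$ is reduced of pure dimension $2d-4$.
\end{lemma}

\begin{proof}
Every component of $F$ has dimension at least $2d-4$, since $\Sym^3\cs^\vee$ has rank $4$. The lines through a given point sweep out a cone in $X$, so they form a family of dimension at most $d-1<2d-4$. Hence a general line $\ell$ of any component misses the singular points. Then $\cn_{\ell/X}$ is the kernel of a surjection $\co_\ell(1)^{d}\rightarrow\co_\ell(3)$, so $\cn_{\ell/X}=\bigoplus_{i=1}^{d-1}\co_\ell(a_i)$ with $a_i\leqslant 1$ and $\sum(1-a_i)=2$. Thus all $a_i\geqslant -1$, and the tangent space $\HH^0(\cn_{\ell/X})$ of $F$ at $\ell$ has dimension $2d-4$. So every component is generically smooth of dimension $2d-4$. It follows that $\sigma_f$ is regular, and that $F$ is Cohen--Macaulay and hence reduced.
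\end{proof}

\subsection{Deformation theory}

Let $Z$ be a closed subscheme of a smooth projective variety $Y$, and let $\Lambda$ be a finite local $\bc$-algebra with maximal ideal $\fm$. We write $\cd_Z(\Lambda)$ for the set of isomorphism classes of deformations of $Z$ over $\Lambda$, and $\ch_{Z/Y}(\Lambda)$ for the set of $\Lambda$-flat closed subschemes of $Y_\Lambda=Y\times\Spec\Lambda$ with closed fibre $Z$. If $Z$ is a reduced local complete intersection, the tangent space $\cd_Z(\bc[\varepsilon])$ is $\Ext^1(\Omega^1_Z,\co_Z)$ \cite[Theorem 2.4.1]{Ser}.

Both lemmas below are proved by induction on the length of $\Lambda$, the case $\Lambda=\bc$ being trivial. For the inductive step we fix a nonzero $t\in\fm$ with $t\fm=0$, and put $\Lambda'=\Lambda/(t)$.

\begin{lemma}\label{embedded}
Suppose that $Z=\ZZ(\sigma)$ for a regular section $\sigma$ of a vector bundle $\cf$ on $Y$, and that the subspace $M\subset\HH^0(\cf)$ restricts isomorphically onto $\HH^0(\cf|_Z)$. Then $\tau\mapsto\ZZ(\sigma+\tau)$ is a bijection $M\otimes\fm\rightarrow\ch_{Z/Y}(\Lambda)$.
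\end{lemma}

\begin{proof}
The scheme $\ZZ(\sigma+\tau)$ is flat over $\Lambda$, since its local equations lift a regular sequence. The group $\HH^0(\cn_{Z/Y})=\HH^0(\cf|_Z)$ acts simply transitively on each nonempty fibre of $\ch_{Z/Y}(\Lambda)\rightarrow\ch_{Z/Y}(\Lambda')$, by adding $t$ times a normal field to the local equations \cite[Theorem 6.2]{Har}. So the fibre through $\ZZ(\sigma+\tau)$ consists of the schemes $\ZZ(\sigma+\tau+t\mu)$ with $\mu\in M$, and these are pairwise distinct. The elements $\tau+t\mu$ form the fibre through $\tau$ of the surjection $M\otimes\fm\rightarrow M\otimes\fm/(t)$, so the claim follows by induction.
\end{proof}

Suppose now that $\GL(V)$ acts on $Y$. Then the group
\[
\Gamma(\Lambda)=\ker\bigl(\GL(V\otimes\Lambda)\rightarrow\GL(V)\bigr)
\]
acts on $Y_\Lambda$, trivially on the closed fibre, and hence it acts on $\ch_{Z/Y}(\Lambda)$.

\begin{lemma}\label{abstract}
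If $\End(V)\rightarrow\HH^0(\Theta_Y|_Z)$ is surjective and $\HH^1(\Theta_Y|_Z)=0$, then forgetting the embedding gives a bijection $\ch_{Z/Y}(\Lambda)/\Gamma(\Lambda)\rightarrow\cd_Z(\Lambda)$.
\end{lemma}

\begin{proof}
Let $\cz$ be a deformation of $Z$ over $\Lambda$. A $\Lambda$-morphism $\cz\rightarrow Y_\Lambda$ extending $Z\subset Y$ is a closed immersion, as $\fm$ is nilpotent. It therefore suffices to show that such morphisms exist and form a single $\Gamma(\Lambda)$-orbit.

By induction, this holds for $\cz'=\cz\otimes_\Lambda\Lambda'$. By flatness, the ideal of $\cz'$ in $\cz$ is $t\co_\cz\simeq\co_Z$. Since $Y$ is smooth, the local extensions to $\cz$ of a given morphism on $\cz'$ form a torsor under the sheaf $\Theta_Y|_Z$ \cite[III, \S 5]{SGA}. As $\HH^1(\Theta_Y|_Z)=0$, a global extension exists.

Now take two morphisms $\cz\rightarrow Y_\Lambda$ extending $Z\subset Y$. Since $\Gamma(\Lambda)\rightarrow\Gamma(\Lambda')$ is surjective, we may assume by induction that they agree on $\cz'$. They then differ by a section of $\Theta_Y|_Z$. This section is induced by some $u\in\End(V)$, and $1+tu\in\Gamma(\Lambda)$ carries one morphism to the other.
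\end{proof}

\section{The universal line}

\subsection{Direct images}

Let $L=\bp(\cs|_F)\subset X\times F$, with projections $p:L\rightarrow F$ and $q:L\rightarrow X$, and put $\co_L(1)=q^*\co_X(1)$. We abbreviate $p^*(\cq|_F)$ to $\cq_L$. The inclusion $\co_L(-1)\subset p^*(\cs|_F)$ induces a surjection $q^*(\Theta_\bp(-1)|_X)\rightarrow\cq_L$.

\begin{proposition}\label{key}
The natural maps
\[
\co_X\rightarrow q_*\co_L\quad\text{and}\quad\Theta_\bp(-1)|_X\rightarrow q_*\cq_L
\]
are isomorphisms, and $\RR^1q_*\co_L=\RR^1q_*\cq_L=0$.
\end{proposition}

\begin{proof}
It suffices to work over the affine open set $U=X\cap\{z\neq 0\}$, where $z$ is a nonzero linear form on $V$. Put $W=\ker z$, and represent the points of $\{z\neq0\}$ by vectors $x$ with $z(x)=1$. Then $V=\bc x\oplus W$, and a line through $x$ is spanned by $x$ and a unique point $[y]$ of $\bp(W)$. This identifies the part of the flag variety $\bp(\cs)$ over $U$ with $U\times\bp(W)$. Here $\cs$ pulls back to $\co\cdot x\oplus\co_{\bp(W)}(-1)$, and the map $\Theta_\bp(-1)\rightarrow\cq$ becomes the quotient map $W\otimes\co\rightarrow\ct$. The components of $\sigma_f$ are the coefficients of
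\[
f(ax+by)=a^3f(x)+a^2b\,g_1(x,y)+ab^2g_2(x,y)+b^3g_3(x,y),
\]
where $g_i$ is homogeneous of degree $i$ in $y$. As $f$ vanishes on $U$, we obtain
\[
L_U:=q^{-1}(U)=\ZZ(g_1,g_2,g_3)\subset U\times\bp(W).
\]

The scheme $U\times\bp(W)$ is Cohen--Macaulay of pure dimension $2d$, and $L_U$ has pure dimension $2d-3$ by Lemma~\ref{dim}. Hence the ideal sheaf $\cj$ of $L_U$ has a Koszul resolution, which splits into exact sequences
\begin{gather*}
0\rightarrow\co(-6)\rightarrow\co(-3)\oplus\co(-4)\oplus\co(-5)\rightarrow\ck\rightarrow 0,\\
0\rightarrow\ck\rightarrow\co(-1)\oplus\co(-2)\oplus\co(-3)\rightarrow\cj\rightarrow 0,
\end{gather*}
all twists being pulled back from $\bp(W)$. Tensor them with $\ce=\co$ or $\ce=\ct$. Since $U$ is affine,
\[
\HH^j(U\times\bp(W),\ce(-m))=\co(U)\otimes\HH^j(\bp(W),\ce(-m)).
\]
By Lemma~\ref{proj}~(ii), the first sequence gives $\HH^j(\ck\otimes\ce)=0$ for $j\leqslant 3$, and then the second gives $\HH^j(\cj\otimes\ce)=0$ for $j\leqslant 2$. Restriction is therefore an isomorphism
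\[
\co(U)\otimes\HH^j(\bp(W),\ce)\xrightarrow{\sim}\HH^j(L_U,\ce|_{L_U})\qquad(j=0,1).
\]
By Lemma~\ref{proj}~(i), this is the assertion over $U$.
\end{proof}

\subsection{Comparison of cohomology}

\begin{corollary}\label{compare}
There are isomorphisms
\[
\HH^0(\co_X(3))\simeq\HH^0(\Sym^3\cs^\vee|_F)
\quad\text{and}\quad
\HH^j(\Theta_\bp|_X)\simeq\HH^j(\Theta_\bg|_F)\quad(j=0,1).
\]
On global sections, they commute with the natural maps from $\Sym^3V^\vee$ and $\End(V)$, respectively.
\end{corollary}

\begin{proof}
By Proposition~\ref{key} and the projection formula,
\[
q_*\co_L(3)=\co_X(3),\qquad q_*\cq_L(1)=\Theta_\bp|_X,\qquad \RR^1q_*\cq_L(1)=0.
\]
Since $p$ is the $\bp^1$-bundle $\bp(\cs|_F)$, we also have
\[
p_*\co_L(3)=\Sym^3\cs^\vee|_F,\qquad p_*\cq_L(1)=\Theta_\bg|_F,\qquad \RR^1p_*\cq_L(1)=0.
\]
By Leray, both sides of the first isomorphism are thus $\HH^0(\co_L(3))$, and both sides of the second are $\HH^j(\cq_L(1))$. Whether we pass through $X$ or through $F$, a cubic form gives its restriction to $\co_L(-1)\subset V\otimes\co_L$, and $u\in\End(V)$ gives the composite $\co_L(-1)\rightarrow V\otimes\co_L\xrightarrow{u}V\otimes\co_L\rightarrow\cq_L$.
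\end{proof}

\section{Deformations of $X$}

Fix a complement $M$ to $\bc f$ in $\Sym^3V^\vee$.

\begin{lemma}\label{cubic}
(i) The restriction map $M\rightarrow\HH^0(\co_X(3))$ is bijective.\\
(ii) The map $\End(V)\rightarrow\HH^0(\Theta_\bp|_X)$ is surjective, and $\HH^1(\Theta_\bp|_X)=0$.
\end{lemma}

\begin{proof}
The sequences $0\rightarrow\co_\bp(k-3)\rightarrow\co_\bp(k)\rightarrow\co_X(k)\rightarrow 0$ give (i). They also give $\HH^0(\co_X(1))=V^\vee$, and $\HH^j(\co_X(k))=0$ for $0<j<d$. Part (ii) then follows from the Euler sequence $0\rightarrow\co_X\rightarrow V\otimes\co_X(1)\rightarrow\Theta_\bp|_X\rightarrow 0$.
\end{proof}

Lemmas~\ref{embedded} and~\ref{abstract} now give bijections
\begin{equation}\label{eq:X}
M\otimes\fm\xrightarrow{\sim}\ch_{X/\bp}(\Lambda),\quad g\mapsto\ZZ(f+g),
\qquad
\ch_{X/\bp}(\Lambda)/\Gamma(\Lambda)\xrightarrow{\sim}\cd_X(\Lambda).
\end{equation}

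\section{Deformations of $F$}

\subsection{The morphism $\eta$}

The relative Fano scheme of the cubic $\ZZ(f+g)\subset\bp_\Lambda$ is $\ZZ(\sigma_f+\sigma_g)\subset\bg_\Lambda$, which is flat over $\Lambda$ because $\sigma_f$ is regular. This defines a morphism $\eta_\ch:\ch_{X/\bp}\rightarrow\ch_{F/\bg}$. It is $\Gamma$-equivariant, since a linear change of coordinates carries the lines on a cubic to the lines on its image. By (\ref{eq:X}), there is therefore a unique morphism $\eta$ for which the square
\[
\begin{tikzcd}
\ch_{X/\bp}\arrow[r]\arrow[d,swap,"\eta_\ch"]&\cd_X\arrow[d,"\eta"]\\
\ch_{F/\bg}\arrow[r]&\cd_F
\end{tikzcd}
\]
commutes. This is the morphism defined in \cite[\S 5.1]{Sta}.

\subsection{Proof of the main theorem}

\begin{theorem}
The morphisms $\eta_\ch$ and $\eta$ are isomorphisms, and so is
\[
d\eta:\Ext^1(\Omega^1_X,\co_X)\rightarrow\Ext^1(\Omega^1_F,\co_F).
\]
\end{theorem}

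\begin{proof}
By Corollary~\ref{compare} and Lemma~\ref{cubic}, the map $M\rightarrow\HH^0(\Sym^3\cs^\vee|_F)$, $g\mapsto\sigma_g|_F$, is bijective, the map $\End(V)\rightarrow\HH^0(\Theta_\bg|_F)$ is surjective, and $\HH^1(\Theta_\bg|_F)=0$. So Lemmas~\ref{embedded} and~\ref{abstract} apply to $F\subset\bg$, and give bijections
\begin{equation}\label{eq:F}
M\otimes\fm\xrightarrow{\sim}\ch_{F/\bg}(\Lambda),\quad g\mapsto\ZZ(\sigma_f+\sigma_g),
\qquad
\ch_{F/\bg}(\Lambda)/\Gamma(\Lambda)\xrightarrow{\sim}\cd_F(\Lambda).
\end{equation}
Under (\ref{eq:X}) and (\ref{eq:F}), the map $\eta_\ch(\Lambda)$ is the identity of $M\otimes\fm$. It is thus a $\Gamma(\Lambda)$-equivariant bijection, and the induced map $\eta(\Lambda)$ on orbits is bijective too. As $X$ and $F$ are reduced local complete intersections, the case $\Lambda=\bc[\varepsilon]$ is the statement about $d\eta$.
\end{proof}

\subsection{Further remarks}

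The bound $d\geqslant 5$ is needed in Lemma~\ref{proj}. For $d=4$ we have $\HH^3(\ct(-4))\neq 0$, and $\co(-4)$ occurs in the middle term of the Koszul resolution of $\cj$. The argument therefore breaks down for fourfolds, as it must by \cite{BeD}.

The singularities of $X$ enter only through Lemma~\ref{dim}, and the degree plays a small role. Let $X$ be a hypersurface of degree $e\geqslant 2$ and dimension $d\geqslant e+2$, whose Fano scheme has the expected dimension $2d-e-1$. Then $L_U$ is a complete intersection of type $(1,\ldots,e)$, and the last term of its Koszul resolution is $\co(-n)$ with $n=e(e+1)/2$. In place of Lemma~\ref{proj}~(ii) we need $\HH^j(\ce(-m))=0$ for $j\leqslant e$ and $m\geqslant 1$, and $\HH^{e+1}(\ce(-n))=0$. These follow as before, except for the last group when $\ce=\ct$ and $d=e+2$. That group is dual to the cokernel of
\[
W^\vee\otimes\HH^0(\co(n-d-1))\rightarrow\HH^0(\co(n-d)),
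\]
which vanishes unless $n=d$. Since $e(e+1)/2=e+2$ has no integer solution, the same proof shows that $\eta$ is an isomorphism for all such hypersurfaces.

\end{document}
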